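\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}(N_g)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Extending diffeomorphisms of non-orientable surfaces]
{A short proof of the extension theorem for standard non-orientable surfaces in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hirose's theorem that the Guillou-Marin form is the only obstruction to extending a diffeomorphism of a standardly embedded non-orientable surface to the 4-sphere. The proof needs no generators for the stabilizer of the form, for the level 2 mapping class group, or for a finite orthogonal group.
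\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth embedding $e$ of a closed surface $S$ in $S^4$. We call a diffeomorphism $\phi$ of $S$ \emph{$e$-extendable} when $e\circ\phi=\Phi\circ e$ for some orientation preserving diffeomorphism $\Phi$ of $S^4$. One would like to recognize such diffeomorphisms from their action on $S$. For unknotted orientable surfaces this was achieved by Montesinos in genus one and by Hirose in higher genus.

\begin{thm}[\cite{Mon}, \cite{H02}]
If $S$ is orientable and $e(S)$ bounds a handlebody, then an orientation preserving diffeomorphism of $S$ is $e$-extendable exactly when it leaves the Rokhlin form invariant.
\end{thm}

Our subject is the non-orientable counterpart. Write $N_g$ for the connected sum of $g$ projective planes. An unknotted M\"obius band in the equator of $S^4$ with one half twist, capped off by a trivial disk in a hemisphere, is a \emph{standard projective plane}. There are two of these, $P_+$ and its mirror image $P_-$. The \emph{$o$-standard} embedding of $N_g$ in \cite{H12} has image $P_+\# P_-\# P_+\#\cdots$, with $g$ summands. We give a new proof of:

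\begin{thm}[Hirose \cite{H12}]\label{thm:main}
Let $e\colon N_g\to S^4$ be the $o$-standard embedding. A diffeomorphism of $N_g$ is $e$-extendable exactly when it leaves the Guillou-Marin form $q_e$ invariant.
\end{thm}

The proof applies to any connected sum of $p$ copies of $P_+$ and $n$ copies of $P_-$ such that
\begin{equation}\label{eq:pn}
p,n\le 3\qquad\text{or}\qquad p,n\ge 3.
\end{equation}
The $o$-standard surface has $|p-n|\le1$, so it satisfies this condition.

Hirose finds generators for the stabilizer of $q_e$ and extends them one at a time. The stabilizer is built from a finite orthogonal group and the level 2 mapping class group. For the former he reduces Nowik's generators \cite{Now}. For the latter he uses Szepietowski's theorem \cite{Sz12} that it is generated by crosscap slides, followed either by a case analysis of curves or by the finite generating set of \cite{Sz13}. Conway, Orson and Powell \cite{COP} later proved a topological version by surgery theory; it yields homeomorphisms of $S^4$. We know of no other proof in the smooth category.

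We use none of these results. We assign an embedding to each quadratic form in the orbit of $q_e$, equivariantly for the whole mapping class group. A mapping class that fixes $q_e$ must then fix the embedding assigned to it. Equivariance has to be checked only on the classical generators of the mapping class group, and the only relations needed for the inductive step are commutation and braid relations.

The three geometric moves that we use are Hirose's: sliding a M\"obius band \cite{H12}, twisting along a Hopf band \cite[Proposition 2.1]{H05}, and twisting along an unlink \cite[Lemma 2.2]{H02}. We prove them in the form needed, treating the last two by rotating a collar of a 3-sphere as in \cite[Section 2.2]{Leh}; see also \cite{LS}. The new ingredient is the equivariant family, in particular Lemma \ref{lem:step}.

\section{Guillou-Marin forms of standard embeddings}\label{sec:form}

A \emph{quadratic form} on $N_g$ is a map $q\colon H_1(N_g;\Z_2)\to\Z_4$ with $q(x+x')=q(x)+q(x')+2(x\cdot x')$. Guillou and Marin \cite{GM} (see also \cite{Mat}) associate such a form $q_e$ with each embedding $e\colon N_g\to S^4$. To evaluate it on a simple closed curve, span the curve by a generic orientable surface $D$. Then count the right-handed half twists of a neighborhood of the curve in $e(N_g)$, relative to a normal framing of $D$, and add twice the number of interior intersections of $D$ with $e(N_g)$. The definition shows that $q_e$ is additive under connected sum, that it changes sign under a reflection of $S^4$, and that
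\begin{equation}\label{eq:natural}
q_{\Phi\circ e\circ\phi}=q_e\circ\phi_*
\end{equation}
for every diffeomorphism $\phi$ of $N_g$ and every orientation preserving diffeomorphism $\Phi$ of $S^4$.

We take $N_g$ to be the real blow-up $\varpi\colon N_g\to S^2=\C\cup\{\infty\}$ at the points $1,\dots,g$. The core of the $j$-th crosscap is the circle $x_j=\varpi^{-1}(j)$ of lines through $j$. Near it we have coordinates $(r,\theta)\sim(-r,\theta+\pi)$ in which $\varpi=j+r\exp(\sqrt{-1}\,\theta)$. We orient $x_j$ by increasing $\theta$. The $x_j$ form an orthonormal basis of $H_1(N_g;\Z_2)$, so a quadratic form is the same thing as a sequence of signs
\[
\ep=(\ep_1,\dots,\ep_g),\qquad \ep_j=q(x_j)=\pm1 .
\]
Let $Q_p$ be the set of sequences with exactly $p$ plus signs.

Let $\mathcal X$ be the set of embeddings $N_g\to S^4$ modulo orientation preserving diffeomorphisms of $S^4$. Isotopic embeddings give the same element of $\mathcal X$. The mapping class group $\M$ acts on the right on forms and on $\mathcal X$, by
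\[
\ep\phi=\ep\circ\phi_*,\qquad [e]\phi=[e\circ\phi].
\]
Thus $\phi$ is $e$-extendable if and only if $[e]\phi=[e]$.

We now describe the standard embeddings as graphs. Let $\D\subset\C$ be the open unit disk. In $S^4=\{(v,w)\in\mathbb R^3\times\C : |v|^2+|w|^2=1\}$, identify $\{v\ne0\}$ with $S^2\times\D$ by $(v,w)\mapsto(v/|v|,w)$. Say that a smooth function $f\colon N_g\to\D$ has \emph{type $\ep$} if it embeds each $x_j$, counterclockwise when $\ep_j=1$ and clockwise when $\ep_j=-1$. Then
\[
e_f=(\varpi,f)\colon N_g\to S^2\times\D\subset S^4
\]
is an embedding. Two functions of type $\ep$ are homotopic through such functions: first make them agree on the $x_j$ by isotopies of circles in $\D$, then interpolate linearly. Hence $E_\ep=[e_f]\in\mathcal X$ depends only on $\ep$.

The \emph{standard representative} of $E_\ep$ is given by
\begin{equation}\label{eq:model}
f=\chi(|r|)\exp(2\sqrt{-1}\,\ep_j\theta)\quad\text{for $|r|\le\tfrac14$ near $x_j$},
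\end{equation}
and $f=0$ elsewhere. Here $\chi$ is a cutoff function that decreases from the value $\frac12$ on $[0,\frac18]$ to the value $0$ near $\frac14$. If $g=1$, the part $|r|\le\frac18$ is an unknotted M\"obius band with one half twist in the boundary of the bidisk $\{|z-1|\le\frac18,\ |w|\le\frac12\}$. The remaining disk is trivial, since it is a graph over the rest of $S^2$. So we get a standard projective plane, and changing $\ep_1$ gives its mirror image. In general \eqref{eq:model} inserts one such summand into the unknotted sphere $S^2\times0$ at each point $j$.

We orient $S^4$ so that the summand with $\ep_j=1$ has $q(x_j)=1$, and call that summand $P_+$; the choice does not affect Theorem \ref{thm:main}. Then $E_\ep$ has image $P_{\ep_1}\#\cdots\#P_{\ep_g}$ and Guillou-Marin form $\ep$.

\section{Generators for $\M$}\label{sec:gen}

Let $A_i\subset\C$ be the circle with diameter $[i,i+1]$, for $1\le i<g$. For $g\ge4$, let $B$ be the boundary of the upper half of the disk with diameter $[\frac12,\frac92]$, with its corners rounded (Figure \ref{fig}). These curves lift to two-sided simple closed curves $\alpha_i$ and $\beta$ in $N_g$. The $\alpha_i$ form a chain, and $\beta$ meets $\alpha_4$ once and misses the other $\alpha_i$. Their union has an orientable neighborhood. We orient it and write $a_i$ and $b$ for the right-handed Dehn twists.

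\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\fill[gray!25,even odd rule] (0.5,0) -- (4.5,0) arc (0:180:2) -- cycle
 (1.5,0) circle (0.5) (3.5,0) circle (0.5);
\draw[thick] (0.5,0) -- (4.5,0) arc (0:180:2) -- cycle;
\draw[thick] (1.5,0) circle (0.5);
\draw[thick] (3.5,0) circle (0.5);
\draw[dashed] (2.5,0) circle (0.5);
\draw[dashed] (4.5,0) circle (0.5);
\foreach \j in {1,...,5} {\fill (\j,0) circle (2pt);}
\foreach \j in {1,...,4} {\node at (\j+0.5,-0.8) {$A_{\j}$};}
\node at (0.75,1.5) {$B$};
\end{tikzpicture}
\caption{The dots are the blown-up points $1,\dots,5$. The shaded region lifts to the pair of pants $\Pi$.}
\label{fig}
\end{figure}

The points lying inside exactly one of $A_1,A_3,B$ form a region which lifts to a pair of pants $\Pi$ with boundary $\alpha_1\cup\alpha_3\cup\beta$. The curve $\alpha_2$ crosses $\Pi$ in one arc, from $\alpha_1$ to $\alpha_3$. So $\beta$ can be isotoped into any neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$.

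We recall two other kinds of mapping classes \cite[Section 2]{PS}. The \emph{crosscap transposition} $u_i$ is the lift of a half twist of $S^2$ exchanging $i$ and $i+1$. A \emph{crosscap slide} of $x_j$ is obtained by blowing down $x_j$, pushing the resulting point around a one-sided simple loop, and blowing it up again. With suitable directions, $a_iu_i$ is the slide of $x_{i+1}$ along $\alpha_i$. Let $y$ be the slide of $x_1$ along $\alpha_1$. It is supported near $x_1\cup\alpha_1$.

We use Chillingworth's generating set \cite{Chi} in the following reduced form; see \cite[Theorem 3]{Sz06} or \cite[Theorem 3.1]{Sz13}, and \cite{Lic} for $g=2$.

\begin{thm}\label{thm:gen}
The group $\M$ is generated by $a_1,\dots,a_{g-1}$, $y$ and $b$. Here $b$ is omitted if $g\le3$, and the group is trivial if $g=1$.
\end{thm}

From now on, ``generator'' means one of these elements. The $a_i$ satisfy the relations of the braid group, and
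\[
a_4ba_4=ba_4b,\qquad a_ib=ba_i\ \ (i\ne4),\qquad a_iy=ya_i\ \ (i\ge3).
\]
Crosscap slides act trivially on $H_1(N_g;\Z_2)$, and the twist about $\gamma$ acts by $x\mapsto x+(x\cdot\gamma)[\gamma]$. Since $[\alpha_i]=x_i+x_{i+1}$ and $[\beta]=x_1+\dots+x_4$, the generators act on forms as follows.
\begin{itemize}
\item $y$ fixes every $\ep$.
\item $a_i$ exchanges $\ep_i$ and $\ep_{i+1}$.
\item $b$ fixes $\ep$ if $\ep_1+\dots+\ep_4=\pm2$, and otherwise reverses the first four signs.
\end{itemize}
So $\ep s^2=\ep$ for every generator $s$. Moreover $\ep s$ has as many plus signs as $\ep$ unless $s=b$ and $\ep_1=\dots=\ep_4$, in which case the number changes by four.

\section{An equivariant family of embeddings}

In this section we prove the following statement.

\begin{thm}\label{thm:family}
Suppose that $p$ and $n=g-p$ satisfy \eqref{eq:pn}, and let $U$ be the union of the $Q_m$ with $m\equiv p\pmod4$. There is an $\M$-equivariant map $F\colon U\to\mathcal X$ with $F(\ep)=E_\ep$ for all $\ep\in Q_p$.
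\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An extendable diffeomorphism preserves $q_e$ by \eqref{eq:natural}. For the converse, reparametrize $N_g$ so that $[e]=E_\ep$ with $\ep\in Q_p$. If $\phi$ preserves $q_e=\ep$, then
\[
[e]\phi=F(\ep)\phi=F(\ep\phi)=F(\ep)=[e].\qedhere
\]
\end{proof}

\begin{rem}
We cannot put $F(\ep)=E_\ep$ on all of $U$, because the normal Euler number of $E_\ep$ depends on the number of plus signs.
\end{rem}

Call a map $F$ from a set of forms to $\mathcal X$ \emph{compatible} if $F(\ep s)=F(\ep)s$ whenever $s$ is a generator and $\ep$ and $\ep s$ both lie in its domain. Since $\ep s^2=\ep$, the same equation then holds for $s^{-1}$. Lemmas \ref{lem:slide} and \ref{lem:b} show that $\ep\mapsto E_\ep$ is compatible on $Q_p$, and Lemma \ref{lem:step} enlarges the domain.

\subsection{Moving crosscaps}

\begin{lem}\label{lem:slide}
For every $\ep$ we have $E_\ep y=E_\ep$ and $E_\ep a_i=E_{\ep a_i}$.
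\end{lem}

\begin{proof}
The elements $\phi$ with $E_\ep\phi=E_{\ep\phi}$ for all $\ep$ form a subgroup. It is enough to show that it contains the $u_i$ and the slides of the $x_j$.

Let $u_i$ be the lift of the half twist $\tau$. If $f$ has type $\ep$, then $f\circ u_i$ has type $\ep u_i$, and $e_f\circ u_i=(\tau\times\mathrm{id})\circ e_{f\circ u_i}$. As $\tau$ is isotopic to the identity of $S^2$, this gives $E_\ep u_i=E_{\ep u_i}$.

Let $\phi$ be a slide of $x_j$. In the standard representative of $E_\ep$, replace the M\"obius band over $\Delta=\{|z-j|\le\frac13\}$ by the disk $\Delta\times0$, and call the resulting surface $N'$. Then $\phi$ is the lift of a diffeomorphism $\phi'$ of $N'$ which is isotopic to the identity and equals $z\mapsto\bar z$ on $\Delta$. By isotopy extension, $\phi'$ extends to an orientation preserving diffeomorphism $\Phi$ of $S^4$. Since $\Phi$ reverses the orientation of $\Delta$, it also reverses that of the normal planes. By uniqueness of tubular neighborhoods we may therefore assume that $\Phi(z,w)=(\bar z,\bar w)$ on $\Delta\times\{|w|\le\frac12\}$. This map preserves the M\"obius band \eqref{eq:model} and acts on it by $(r,\theta)\mapsto(r,-\theta)$, which is the lift of $\phi'$. So $\Phi$ extends $\phi$, and $E_\ep\phi=E_\ep=E_{\ep\phi}$.
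\end{proof}

\subsection{The twist $b$}

Suppose that an embedded surface meets the equator $S^3=\{\operatorname{Re}w=0\}$ transversely in a link $L$. Then it meets a suitable collar $S^3\times[0,1]$ in $L\times[0,1]$. Let $\rho_t$, $t\in\mathbb R/\Z$, be a smooth circle action on $S^3$ that preserves $L$. The map $(v,t)\mapsto(\rho_t(v),t)$, smoothed at the ends of the collar and extended by the identity, is an orientation preserving diffeomorphism of $S^4$. It preserves the surface, and twists it about each component of $L$ as many times as $\rho$ turns that component. We use this in two cases.
\begin{enumerate}
\item If $L$ is a Hopf link, a rotation turns one component once and fixes the other. So the twist about one component is extendable.
\item If $L$ is an unlink, it can be placed as a union of coaxial circles. So a product of twists about all its components, with exponents $\pm1$, is extendable.
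\end{enumerate}

Such cross-sections are easy to prescribe. Let $R\subset N_g$ be a compact subsurface such that $\partial R$ is transverse to the $x_j$ and each $R\cap x_j$ is an arc or is empty. Choose a function $\lambda$ which is positive in the interior of $R$, is negative outside $R$, and has $0$ as a regular value. Multiplying by a positive function, we arrange that each $\lambda|_{x_j}$ has just two critical points, both nondegenerate. Choose a real function $\mu$ equal to $-\ep_j\,d\lambda/d\theta$ on each $x_j$. Then a small positive multiple $f$ of $\lambda+\sqrt{-1}\,\mu$ has type $\ep$, and $e_f$ meets $S^3$ transversely in $L=e_f(\partial R)$.

The link $L$ has diagram $\varpi(\partial R)$, with heights given by $\mu$. Its crossings are the points $j$ with $R\cap x_j\neq\emptyset$. The sign of $\mu$ at the two ends of this arc gives the usual checkerboard rule:
\begin{enumerate}
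\item[$(*)$] Turn a line through $j$ counterclockwise across the two quadrants covered by $R$. It ends at the overstrand if $\ep_j=1$, and at the understrand if $\ep_j=-1$.
\end{enumerate}

\begin{lem}\label{lem:b}
If $\ep_1,\dots,\ep_4$ are not all equal, then $E_\ep b=E_{\ep b}$.
\end{lem}

\begin{proof}
Suppose that $\ep_1+\dots+\ep_4=\pm2$, so that $\ep b=\ep$. Take for $R$ a thin annulus around $\beta$. By $(*)$, $L$ is a closed 2-braid along $B$ whose four crossings have signs $\ep_1,\dots,\ep_4$, up to a common sign. This is a Hopf link, so $E_\ep b=E_\ep$ by (1).

Suppose that $\ep_1+\dots+\ep_4=0$. The twists $a_1,a_2,a_3$ commute with $b$, so by Lemma \ref{lem:slide} we may assume that $\ep$ begins with $(+,-,+,-)$. Take $R=\Pi$. The line in $(*)$ ends at $B$ at the points $1$ and $3$, and at $A_1$ and $A_3$ at the points $2$ and $4$ (Figure \ref{fig}). Hence $B$ is the overstrand at all four crossings, and $L$ is an unlink. By (2), some product $b\,a_1^{\pm1}a_3^{\pm1}$ fixes $E_\ep$; here we invert the product if necessary to give $b$ the exponent $1$. Lemma \ref{lem:slide} now gives $E_\ep b=E_{\ep a_1a_3}=E_{\ep b}$.
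\end{proof}

\subsection{Changing the number of plus signs}

The remaining step uses nothing about $\mathcal X$ except that $\M$ acts on it.

\begin{lem}\label{lem:step}
If $3\le p\le g-4$, then every compatible map $F\colon Q_p\to\mathcal X$ extends to a compatible map on $Q_p\cup Q_{p+4}$.
\end{lem}

\begin{proof}
Put $m=p+4$. Writing repeated signs with exponents, let
\[
\omega=(+^{m},-^{g-m})\in Q_m,\qquad \eta=\omega b=(-^4,+^{p},-^{g-m})\in Q_p,
\]
and let $\xi=F(\eta)b^{-1}$. The group $\mathcal A=\langle a_1,\dots,a_{g-1}\rangle$ is transitive on $Q_m$, and we want to define
\begin{equation}\label{eq:def}
F(\omega h)=\xi h\qquad(h\in\mathcal A).
\end{equation}

\emph{Step 1: formula \eqref{eq:def} is well defined.}
The stabilizer of $\omega$ in $\mathcal A$ is generated by the $a_i$ with $i\ne m$, together with $a_m^2$ if $m<g$. This is the familiar description of a mixed braid group. Indeed, these elements realize all permutations fixing $\omega$, and they generate every standard pure braid $a_{j-1}\cdots a_{i+1}a_i^2a_{i+1}^{-1}\cdots a_{j-1}^{-1}$: if this word involves $a_m$, it is the conjugate of $a_m^2$ by $a_{j-1}\cdots a_{m+1}a_i^{-1}\cdots a_{m-1}^{-1}$.

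We check that these elements fix $\xi$. All of them except $a_4$ commute with $b$ and fix $\eta$. So they fix $F(\eta)$, and hence $\xi$. For $a_4$, use the braid relation
\[
c:=b^{-1}a_4b=a_4ba_4^{-1}.
\]
The form $\eta a_4$ begins with $(-,-,-,+)$, so it is fixed by $b$. Compatibility on $Q_p$ therefore shows that $c=a_4ba_4^{-1}$ fixes $F(\eta)$. Thus $a_4=bcb^{-1}$ fixes $\xi$.

So $F$ is defined on $Q_m$, and is $\mathcal A$-equivariant there. It remains to check compatibility for $b$ and $y$.

\emph{Step 2: the twist $b$ between $Q_m$ and $Q_p$.}
The braid relation also gives $b^2=ca_4^2c^{-1}$. Both $c$ and $a_4^2$ fix $F(\eta)$, so $b^2$ does too. Hence $\xi b^{\pm1}=F(\eta)$. Any $\ep\in Q_m$ that begins with four plus signs equals $\omega h$ for some $h\in\langle a_5,\dots,a_{g-1}\rangle$. Since $h$ commutes with $b$,
\begin{equation}\label{eq:down}
F(\ep)b^{\pm1}=\xi b^{\pm1}h=F(\eta h)=F(\ep b).
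\end{equation}
This is compatibility for $b$ in both directions between $Q_m$ and $Q_p$.

\emph{Step 3: the generators $y$ and $b$ within $Q_m$.}
Let $(s,k)$ be $(y,2)$ or $(b,4)$, and suppose that $\ep$ and $\ep s$ lie in $Q_m$. At most three of $\ep_1,\dots,\ep_k$ are positive, so at least $m-3\ge4$ of the later signs are positive. Since $s$ commutes with $a_{k+1},\dots,a_{g-1}$, we may permute the later signs and assume that $\ep_{k+1}=\dots=\ep_{k+4}=1$.

Put $\delta=a_1\cdots a_{g-1}$ and $d=\delta^kb\delta^{-k}$. The element $\delta$ shifts the chain, taking $\alpha_i$ to $\alpha_{i+1}$. So $d$ is a twist about a curve in a neighborhood of $\alpha_{k+1}\cup\alpha_{k+2}\cup\alpha_{k+3}$. This neighborhood misses the support of $s$, and hence $ds=sd$.

For $\zeta=\ep$ and for $\zeta=\ep s$, the form $\zeta\delta^k$ begins with $\zeta_{k+1},\dots,\zeta_{k+4}$, that is, with four plus signs. So $\zeta d\in Q_p$, and $F(\zeta d)=F(\zeta)d$ by \eqref{eq:down} and $\mathcal A$-equivariance. Using compatibility on $Q_p$ for the third equality, we obtain
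\[
F(\ep s)d=F(\ep sd)=F(\ep ds)=F(\ep d)s=F(\ep)ds=F(\ep)sd .
\]
Therefore $F(\ep s)=F(\ep)s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemmas \ref{lem:slide} and \ref{lem:b}, the map $F(\ep)=E_\ep$ is compatible on $Q_p$. If $p,n\le3$, then $U=Q_p$. If $p,n\ge3$, apply Lemma \ref{lem:step} repeatedly to extend $F$ over $Q_{p+4},Q_{p+8},\dots$. The map $\ep\mapsto-\ep$ commutes with the action of $\M$, so the lemma also holds with the two signs exchanged. This extends $F$ over $Q_{p-4},Q_{p-8},\dots$.

A generator changes the number of plus signs by $0$ or $\pm4$. Hence $U$ is invariant, and the resulting map is compatible on all of $U$. By Theorem \ref{thm:gen} it is $\M$-equivariant.
\end{proof}

\end{document}
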